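\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Power tails of self-similar densities:\\ the case of typical contraction ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be the law of $\sum_{n\ge1}\lambda^{n-1}\xi_n$, where $0<\lambda<1$ and the $\xi_n$ are i.i.d.\ digits from a finite set, with weights $p_d$. Biased Bernoulli convolutions are the basic example. If the equation $\sum_d p_d^{\kappa}=\lambda^{\kappa-1}$ has a unique root $\kappa>1$ and $\lambda$ is typical, then $\mu$ is known to have a density $f$ which lies in $L^r$ for all $1\le r<\kappa$. We determine the behavior at the critical exponent. For all $\lambda$ outside a set of Hausdorff dimension zero, and all such weights, the Lebesgue measure of $\{f>t\}$ has exact order $t^{-\kappa}$. Unless the numbers $\log(p_d/\lambda)$ lie in a lattice,
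\[
\lim_{t\to\infty}t^{\kappa}\,|\{f>t\}|=K\in(0,\infty),
\]
and the sets $\{f>t\}$ equidistribute with respect to a singular self-similar measure. The proof uses regeneration epochs in the digit sequence to show that the overlapping copies of $f$ are rarely large at the same point. This estimate takes the place of independence in an implicit renewal argument.

\medskip\noindent
\emph{Keywords}: Bernoulli convolution; self-similar measure; power tail; implicit renewal theory; regeneration; $L^q$ dimension

\smallskip\noindent
\emph{AMS 2020 Subject Classification}: 28A80, 60K05, 60G30, 42A38
\end{abstract}

\section{Introduction}

Fix $\lambda\in(0,1)$ and a finite set $D\subset\R$ with at least two elements. Let $\xi_1,\xi_2,\dots$ be i.i.d.\ digits from $D$ with weights $p_d:=\Prob(\xi_1=d)>0$. The law $\mu$ of
\[
X:=\sum_{n\ge1}\lambda^{n-1}\xi_n
\]
is a homogeneous self-similar measure. For $D=\{0,1\}$ it is a biased Bernoulli convolution. If $\mu$ has a density $f$, then almost everywhere
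\begin{equation}\label{eq:fixed}
f=\sum_{d\in D}f_d,\qquad\text{where } f_d(x):=a_d\,f\Big(\frac{x-d}{\lambda}\Big)\text{ and }a_d:=\frac{p_d}{\lambda}.
\end{equation}
Put $\chi:=\log(1/\lambda)$ and $H(p):=-\sum_dp_d\log p_d$, and suppose that
\begin{equation}\label{A1}\tag{A1}
H(p)>\chi\qquad\text{and}\qquad\max_dp_d>\lambda .
\end{equation}
The convex function $m(r):=\lambda\sum_da_d^r$ then satisfies $m(1)=1$, $m'(1)=\chi-H(p)<0$ and $m(r)\to\infty$. So there is a unique $\kappa>1$ with $m(\kappa)=1$. Integrating the inequality $f^r\ge\sum_df_d^r$ shows that $f\notin L^r$ for $r>\kappa$. The subject of this article is the size of $f$ at the critical exponent $\kappa$ itself.

The numbers $q_d:=\lambda a_d^\kappa$ form a probability vector, and
\begin{equation}\label{eq:alpha}
\alpha:=m'(\kappa)=\sum_dq_d\log a_d>0,\qquad H(q)=\chi-\kappa\alpha<\chi .
\end{equation}
Let $\Q$ be the measure under which the digits are i.i.d.\ with weights $q_d$, and let $\nu$ be the law of $X$ under $\Q$. It is singular, because $H(q)<\chi$. We write $|A|$ for the Lebesgue measure of $A\subset\R$ and put $E:=D-D$. The weights are called \emph{nonarithmetic} if no lattice $\Delta\Z$, $\Delta>0$, contains all the numbers $\log a_d$.

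\begin{theorem}\label{thm:main}
Suppose \eqref{A1} together with the following three conditions.
\begin{itemize}
\item[\rm(A2)] There is $c>0$ such that, for infinitely many $n$, every nonzero polynomial $P$ of degree less than $n$ with coefficients in $E-E$ satisfies $|P(\lambda)|\ge c^n$.
\item[\rm(A3)] There is $\rho>0$ such that, for all large $n$, every polynomial $P$ of degree less than $n$ with coefficients in $E$, $P(0)\ne0$ and $|P(\lambda)|\le\lambda^{n/2}$ has at least $\rho n$ nonzero coefficients.
\item[\rm(A4)] For each $k\ge1$, the characteristic function of $\sum_{n\ge1}\lambda^{kn}\xi_n$ is $O(|y|^{-\beta})$ as $|y|\to\infty$, for some $\beta=\beta(k)>0$.
\end{itemize}
Then $\mu$ has a density $f$, and
\begin{equation}\label{eq:order}
0<\liminf_{t\to\infty}t^\kappa|\{f>t\}|\le\limsup_{t\to\infty}t^\kappa|\{f>t\}|<\infty .
\end{equation}
If the weights are nonarithmetic, then
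\begin{equation}\label{eq:limit}
\lim_{t\to\infty}t^\kappa|\{f>t\}|=K:=\frac1{\kappa\alpha}\int\Big(f^\kappa-\sum_{d\in D}f_d^\kappa\Big)\,dx\in(0,\infty),
\end{equation}
and for every continuous $\Phi:\R\to\R$,
\begin{equation}\label{eq:location}
\lim_{t\to\infty}t^\kappa\int_{\{f>t\}}\Phi\,dx=K\int\Phi\,d\nu .
\end{equation}
Moreover, there is a set $\cE(D)\subset(0,1)$ of Hausdorff dimension zero such that {\rm(A2)--(A4)} hold for every $\lambda\notin\cE(D)$ and every choice of the weights.
\end{theorem}

\begin{remark}
After Solomyak's theorem \cite{Sol} on fair Bernoulli convolutions, Peres and Solomyak \cite{PS} identified $m(r)<1$ as the condition for an $L^r$ density, for $r\le2$ and almost every $\lambda$ in a transversality range. Building on Hochman's work \cite{Hoc}, Shmerkin \cite{Shm14} and Shmerkin and Solomyak \cite{SS} reduced the exceptional set to dimension zero. Shmerkin \cite{Shm19} then reached all $r<\kappa$. For rational $\lambda$, the recent preprint \cite{Rat} shows that a biased Bernoulli convolution has an $L^r$ density, $r>1$, if and only if $m(r)<1$. Other algebraic parameters are treated in \cite{Alg,KK}. These integrability results give $|\{f>t\}|\le t^{-\kappa+o(1)}$. To our knowledge, even the upper bound in \eqref{eq:order}, which says that $f$ lies in weak $L^\kappa$, was not known for almost every $\lambda$ in any interval.
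\end{remark}

\begin{remark}
If the functions $f_d$ were independent random variables, \eqref{eq:fixed} would be a smoothing equation. Power tails for such equations go back to Guivarc'h \cite{Gui}, and those for random difference equations to Kesten \cite{Kes}. Our final step is Goldie's implicit renewal argument \cite{Gol} in the branching form of Jelenkovi\'c and Olvera-Cravioto \cite{JO}, where a constant of the same shape as $K$ appears. Stopping a fixed-point equation at regeneration epochs was combined with implicit renewal theory by Alsmeyer and Mentemeier \cite{AM} for matrix recursions. In \eqref{eq:fixed} there is no independence, since the $f_d$ are multiples of translates of one deterministic function. The main new result is Proposition \ref{prop:joint}: the minimum of two of them has a finite moment of order larger than $\kappa$.
\end{remark}

\begin{remark}
For $D=\{0,1\}$ with weights $v$ and $1-v$, condition \eqref{A1} reads
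\[
v^v(1-v)^{1-v}<\lambda<\max\{v,1-v\}.
\]
Below this range $\mu$ is singular. Above it, for typical $\lambda$, the density lies in every $L^r$ with $r<\infty$ \cite{Shm19}. For fixed $\lambda$, the weights are nonarithmetic for all but countably many admissible $v$. The arithmetic case is described further in Remark \ref{rem:arith}.
\end{remark}

\begin{remark}
Conditions of the types (A2) and (A4), exponential separation and power Fourier decay, are the usual hypotheses in this subject. They do not suffice at the critical exponent: Proposition \ref{prop:sharp} shows that \eqref{eq:order} can fail without (A3). We cannot verify (A3) and (A4) for any given rational $\lambda$ in the range \eqref{A1}, so the theorem does not decide the tail for the individual parameters of \cite{Rat}.
\end{remark}

Section \ref{sec:tools} derives from (A2) and (A4) the norm estimates that we need. Section \ref{sec:regen} introduces the regeneration epochs and expresses $f$ through a density $g\in L^{2\kappa}$. Section \ref{sec:joint} passes to the measure $\Q$ and bounds the joint tails of the $f_d$. Sections \ref{sec:renewal}--\ref{sec:exceptional} complete the proof of Theorem \ref{thm:main}.

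\section{Counting and smoothing: Consequences of (A2) and (A4)}\label{sec:tools}

Conditions (A1), (A2) and (A4) are in force in Sections \ref{sec:tools}--\ref{sec:location}, and (A3) is added from Lemma \ref{lem:sep} on. After a translation we may assume $\min D=0$, so that $D\subset E$ and $X\in J:=[0,\max D/(1-\lambda)]$. Constants $C$ may depend on $\lambda$, $D$, $p$ and on parameters already fixed, but not on word lengths or on $t$.

For a word $w\in E^n$ put
\[
x_w:=\sum_{j=1}^n\lambda^{j-1}w_j,\qquad\varphi_w(x):=x_w+\lambda^nx,\qquad J_w:=\varphi_w(J).
\]
For $w\in D^n$, let $p_w$, $q_w$ and $a_w$ be the products of the corresponding numbers over the letters of $w$. For $B\subset D^n$, put $p(B):=\sum_{w\in B}p_w$ and $q(B):=\sum_{w\in B}q_w$. On functions vanishing outside $J$ define the positive operators
\[
T_wh:=a_w\,h\circ\varphi_w^{-1},\qquad T_B:=\sum_{w\in B}T_w .
\]
Then $T_vT_w=T_{vw}$ and $\|T_wh\|_r=a_w\lambda^{n/r}\|h\|_r$. The operator norm on $L^r(J)$ is also denoted by $\|\cdot\|_r$.

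The \emph{law of $X$ on an event $A$} is the measure $\Prob(\{X\in\cdot\}\cap A)$. If it has density $h$, then $T_wh$ is the density of $X$ on the event that the digit sequence starts with $w$ and continues with a sequence in $A$.

Given $b:E^n\to[0,\infty)$ and a grid interval $I=[i\lambda^n,(i+1)\lambda^n)$, $i\in\Z$, let $b(I):=\sum_{w:\,x_w\in I}b(w)$. Define
\[
[b]_r:=\Big\|\sum_Ib(I)\1_I\Big\|_r,\qquad1\le r\le\infty .
\]
For $B\subset D^n$ we write $[B]_r$ when $b(w)=a_w$ on $B$ and $b=0$ elsewhere. Thus $[B]_1=p(B)$. Finally, $\psi_n$ denotes the centered normal density with standard deviation $\lambda^n$.

\begin{lemma}\label{lem:norms}
Let $1\le r\le\infty$.
\begin{itemize}
\item[\rm(a)] $\|T_B\|_r\le C[B]_r$ for all $B\subset D^n$.
\item[\rm(b)] If $\varsigma=\lambda^n\sum_{w\in E^n}b(w)\varsigma_w$ with probability measures $\varsigma_w$ on $J_w$, then
\[
C^{-1}[b]_r\le\|\varsigma*\psi_n\|_r\le C[b]_r .
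\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $b$ be the function associated with $B$. The words of $B$ with $x_w\in I$ contribute to $T_Bh$ a function of norm at most $b(I)\lambda^{n/r}\|h\|_r$, which vanishes outside $I+\lambda^nJ$. Each point lies in at most $|J|+2$ of these sets.

(b) Let $x_w$ and $x$ lie in the $i$th and $i'$th grid intervals, and let $y\in J_w$. Then $\lambda^n\psi_n(x-y)=\psi_0(i'-i+z)$ with $|z|\le|J|+1$. This is bounded below if $i=i'$, and it is bounded above by a summable function of $i'-i$. The lower estimate follows directly, and the upper one follows from Young's inequality on $\Z$.
\end{proof}

We use the following theorem of Shmerkin \cite[Theorem 6.6]{Shm19}. Consider finitely many maps $x\mapsto\lambda_0x+t_i$ with $0<\lambda_0<1$. Suppose that, for some $c>0$ and infinitely many $j$, the translation parts of the compositions along distinct words of length $j$ differ by at least $c^j$. Then, for every probability vector $\pi$ and every $r\in(1,\infty)$, the associated self-similar measure $\mu_\pi$ satisfies
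\begin{equation}\label{eq:shmerkin}
\sum_I\mu_\pi(I)^r\le e^{o(j)}\max\Big\{\lambda_0^{r-1},\ \sum_i\pi_i^r\Big\}^j\qquad(j\to\infty),
\end{equation}
where $I$ runs over the grid intervals of length $\lambda_0^j$.

For $b:E^L\to[0,\infty)$, let $b^{\otimes j}$ be the function on $E^{jL}$ which multiplies the values of $b$ on the $j$ consecutive subwords of length $L$.

\begin{lemma}\label{lem:count}
Let $b:E^L\to[0,\infty)$ satisfy $\lambda^L\sum_vb(v)\le1$.
\begin{itemize}
\item[\rm(a)] If $1<r<\infty$ and $\lambda^L\sum_vb(v)^r\le1$, then $[b^{\otimes j}]_r\le e^{o(j)}$.
\item[\rm(b)] If $\max_vb(v)\le1$, then $[b^{\otimes j}]_\infty\le e^{o(j)}$.
\end{itemize}
In particular, $[D^n]_\kappa\le e^{o(n)}$ and $\|T_{D^n}\|_\kappa\le e^{o(n)}$.
\end{lemma}

\begin{proof}
We may assume $\Sigma:=\sum_vb(v)>0$. The maps $\varphi_v$ with $b(v)>0$ have ratio $\lambda_0=\lambda^L$. They satisfy the separation hypothesis, as one sees by taking $j=\lfloor n/L\rfloor$ for the integers $n$ in (A2). Let $\pi:=b/\Sigma$. For a grid interval $I$ of length $\lambda_0^j$, the number $\Sigma^{-j}b^{\otimes j}(I)$ is at most the $\mu_\pi$-mass of a bounded number of grid intervals around $I$. Hence \eqref{eq:shmerkin} gives
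\[
[b^{\otimes j}]_r^r\le e^{o(j)}\max\Big\{(\lambda_0\Sigma)^r,\ \lambda_0\sum_vb(v)^r\Big\}^j ,
\]
which proves (a). In case (b), part (a) applies to every finite $r>1$, and $[b^{\otimes j}]_\infty\le\lambda_0^{-j/r}[b^{\otimes j}]_r$. Now let $r\to\infty$. The last assertion follows from (a) with $L=1$, $r=\kappa$ and $b(d)=a_d$ on $D$, together with Lemma \ref{lem:norms}(a).
\end{proof}

As in \cite{Shm14}, we set aside a sparse subsequence of the digits for smoothing. Fix $k\ge2$ such that
\begin{equation}\label{eq:k}
(1-1/k)H(p)>\chi .
\end{equation}
The \emph{thinned} digits are $\xi_n':=\xi_n$ if $k\nmid n$ and $\xi_n':=0$ if $k\mid n$. Put $X':=\sum_n\lambda^{n-1}\xi_n'$. The variable $X-X'$ is independent of the thinned digits. By (A4), its law $\mu''$ satisfies $|\widehat{\mu''}(y)|\le C|y|^{-\beta}$ for some $\beta\in(0,2]$. We fix
\[
\theta:=\frac{\beta}{4\kappa}\in(0,1).
\]

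\begin{lemma}\label{lem:smooth}
For every finite positive measure $\varsigma$ on $\R$ and every $i\ge0$,
\[
\|\varsigma*\mu''*(\psi_{i+1}-\psi_i)\|_{2\kappa}\le C\lambda^{4\theta i}\,\|\varsigma*\psi_i\|_{2\kappa}.
\]
\end{lemma}

\begin{proof}
Write $\psi_{i+1}-\psi_i=\psi_{i+2}*\phi_i$, where $\phi_i$ is the difference of two centered normal densities with variances at most $\lambda^{2i}$. Then
\[
|\widehat{\phi_i}(y)|\le\min\{1,\lambda^{2i}y^2\}\le|\lambda^iy|^\beta .
\]
Convolution with $\mu''*\phi_i$ therefore has norm at most $C\lambda^{\beta i}$ on $L^2(\R)$, and it has norm at most $2$ on $L^\infty(\R)$. By the Riesz--Thorin theorem, its norm on $L^{2\kappa}(\R)$ is at most $C\lambda^{\beta i/\kappa}$. Apply this to $\varsigma*\psi_{i+2}$ and use $\psi_{i+2}\le\lambda^{-2}\psi_i$.
\end{proof}

\section{Regeneration and the stopped equation}\label{sec:regen}

\subsection{The regeneration epochs}

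Let $\ell$ be a multiple of $k$, and cut the digit sequence into \emph{blocks} of length $\ell$. Call a block $v\in D^\ell$ \emph{heavy} if
\[
\prod_{j\le\ell,\ k\nmid j}p_{v_j}>\lambda^\ell .
\]
This depends only on the thinned digits. By \eqref{eq:k} and Hoeffding's inequality, a block is heavy with probability at most $e^{-c_0\ell}$, where $c_0>0$ does not depend on $\ell$. Put $c_1:=c_0\theta/4$, and fix $\ell$ so large that $\log2\le c_1\ell$.

Define the stopping time
\[
\tau:=\inf\{j\ell:\ j\ge1\text{ and at least $\theta j$ of the first $j$ blocks are heavy}\}.
\]
For $n\in\ell\Z$, $n>0$, we consider three subsets of $D^n$:
\begin{itemize}
\item $\cL_n$ is the set of words on which $\tau=n$. These words are called \emph{cycles}.
\item $\cU_n$ is the set of concatenations of cycles with total length $n$.
\item $\cH_n$ is the set of words with at least $\theta n/(2\ell)$ heavy blocks.
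\end{itemize}
We let $\cU_0$ consist of the empty word. No cycle is a proper prefix of another, so the decomposition of a word of $\cU_n$ into cycles is unique. We have $\cL_n\subset\cU_n\subset\cH_n$, and a union bound gives
\begin{equation}\label{eq:mass}
p(\cH_n)\le2^{n/\ell}e^{-c_0\theta n/2}\le e^{-c_1n}.
\end{equation}
Call $n$ a \emph{regeneration epoch} if $(\xi_1,\dots,\xi_n)\in\cU_n$. By \eqref{eq:mass} and the Borel--Cantelli lemma, there is $\Prob$-almost surely a last regeneration epoch $\sigma\ge0$. Sums over epochs always run over multiples of $\ell$.

\subsection{The law of $X$ before the first epoch}

Until time $\tau$, heavy blocks are so infrequent that their effect is removed by convolution with $\mu''$.

\begin{lemma}\label{lem:cycle}
The law of $X$ on $\{\tau=\infty\}$ has a density $g\in L^{2\kappa}$. Furthermore, there is $c_2>0$ such that $\|T_{\cL_n}\|_\kappa\le Ce^{-c_2n}$ for all $n$.
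\end{lemma}

\begin{proof}
Let $n$ be a positive multiple of $\ell$, and let $\mu_n$ and $\mu_n'$ be the laws of $X$ and $X'$ on $\{\tau\ge n\}$. Since $\tau$ is a function of the thinned digits, $\mu_n=\mu_n'*\mu''$.

For $v\in E^\ell$ put
\[
b(v):=\min\big\{1,\ \lambda^{-\ell}\,\Prob((\xi_1',\dots,\xi_\ell')=v)\big\}.
\]
Lemma \ref{lem:count}(b) applies to $b$. The truncation affects only heavy blocks, and by a factor of at most $\lambda^{-\ell}$. On $\{\tau\ge n\}$, at most $\theta j+1$ of the first $j$ blocks are heavy whenever $j\ell\le n$. So every thinned word $w$ of length $j\ell$ that is compatible with this event satisfies
\[
\lambda^{-j\ell}\,\Prob((\xi_1',\dots,\xi_{j\ell}')=w)\le\lambda^{-\ell(\theta j+1)}\,b^{\otimes j}(w).
\]
Given this word, $X'$ lies in $J_w$. Lemmas \ref{lem:norms}(b) and \ref{lem:count}(b) therefore yield
\[
\|\mu_n'*\psi_{j\ell}\|_\infty\le C\lambda^{-2\theta j\ell}\qquad(1\le j\le n/\ell),
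\]
with $C$ independent of $j$ and $n$.

For $0\le i\le n$, take the least $j\ge1$ with $j\ell\ge i$. Then $\psi_i$ is the convolution of $\psi_{j\ell}$ with a probability measure, and so $\|\mu_n'*\psi_i\|_\infty\le C\lambda^{-2\theta i}$. The same bound holds in $L^{2\kappa}$, because the $L^1$ norm is at most $1$. Telescoping and using Lemma \ref{lem:smooth}, we obtain
\begin{equation}\label{eq:bounded}
\|\mu_n*\psi_n\|_{2\kappa}\le\|\psi_0\|_{2\kappa}+C\sum_{i=0}^{n-1}\lambda^{4\theta i}\lambda^{-2\theta i}\le C .
\end{equation}

The law of $X$ on $\{\tau=\infty\}$ is dominated by every $\mu_n$. Its convolutions with $\psi_n$ are thus bounded in $L^{2\kappa}$, and weak compactness gives the first assertion. The law of $X$ on $\{\tau=n\}$ is dominated by $\mu_n$ as well, so $[\cL_n]_{2\kappa}\le C$ by \eqref{eq:bounded} and Lemma \ref{lem:norms}(b). Since $[\cL_n]_1\le e^{-c_1n}$ by \eqref{eq:mass}, H\"older's inequality gives $[\cL_n]_\kappa\le Ce^{-c_1n/(2\kappa-1)}$. Lemma \ref{lem:norms}(a) completes the proof.
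\end{proof}

\begin{lemma}\label{lem:expansion}
The measure $\mu$ has the density
\[
f=\sum_{n\ge0}T_{\cU_n}g ,
\]
whose $n$th term is the density of $X$ on $\{\sigma=n\}$. Moreover, $f\in L^r$ for $1\le r<\kappa$.
\end{lemma}

\begin{proof}
We have $\sigma=n$ exactly when the first $n$ digits form a word of $\cU_n$ and $\tau=\infty$ for the remaining sequence. This proves the formula. For $1\le r<\kappa$, the numbers $[\cU_n]_r$ decay exponentially, by interpolation between $[\cU_n]_1\le e^{-c_1n}$ and $[\cU_n]_\kappa\le[D^n]_\kappa\le e^{o(n)}$. By Lemma \ref{lem:norms}(a), the series converges in $L^r$.
\end{proof}

\section{Measure change and the joint tails of the $f_d$}\label{sec:joint}

\subsection{Words of small $\Q$-probability}

If the intervals $J_w$, $w\in B$, were disjoint, we would have $\|T_B\|_\kappa^\kappa=q(B)$. In general no such relation holds. For instance, the words that are typical for $\Prob$ have exponentially small $\Q$-probability, but they carry almost all of $\mu$. A weak form of the relation does hold for words that end at a regeneration epoch.

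\begin{lemma}\label{lem:rare}
For each $\gamma>0$ there is $\gamma'>0$ such that, for all large $n$, every $B\subset\cU_n$ with $q(B)\le e^{-\gamma n}$ satisfies $\|T_B\|_\kappa\le e^{-\gamma'n}$.
\end{lemma}

\begin{proof}
Choose $r>\kappa$ so close to $\kappa$ that $a_d^{\kappa/r-1}\le e^{c_1/2}$ for all $d\in D$, and put
\[
s:=\frac{r-\kappa}{r-1}\in(0,1),\qquad\eta:=\frac{s\gamma}{18\,rc_1}.
\]
By Lemmas \ref{lem:count} and \ref{lem:cycle}, there is $C_\eta\ge1$ such that, for all $j$,
\[
\|T_{D^j}\|_\kappa\le C_\eta e^{c_2\eta j/4}\qquad\text{and}\qquad\|T_{\cL_j}\|_\kappa\le C_\eta e^{-c_2j}.
\]
Then choose a multiple $M$ of $\ell$ so large that
\[
(eMC_\eta)^{2/M}\le e^{c_2\eta/4}\qquad\text{and}\qquad2e^{-2c_1M}\le1 .
\]
Call a cycle \emph{long} if its length exceeds $M$. Let $B_1$ consist of the words of $B$ whose long cycles have total length at least $\eta n$, and let $B_2:=B\setminus B_1$.

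\emph{The set $B_1$.} A word has at most $n/M$ long cycles. Their positions are determined by the sets of their left and right endpoints, which leaves at most $(eM)^{2n/M}$ possibilities. The words with given positions lie in a product set
\[
D^{i_0}\times\cL_{j_1}\times D^{i_1}\times\dots\times\cL_{j_N}\times D^{i_N},
\]
where $N\le n/M$ and $j_1+\dots+j_N\ge\eta n$. The operator of this set is the product of the operators of its factors. By positivity,
\[
\|T_{B_1}\|_\kappa\le(eM)^{2n/M}\,C_\eta^{2n/M+1}\,e^{c_2\eta n/4-c_2\eta n}\le C_\eta e^{-c_2\eta n/2}.
\]

\emph{The set $B_2$.} Cut a word of $B_2$ into segments of length $L:=4M$, completing the last one with zeros if necessary. An original full segment that meets no long cycle contains entire cycles of total length at least $L/2$, so it belongs to $\cH_L$. A long cycle of length $j$ meets at most $j/L+2\le9j/L$ segments. Hence at most $9\eta n/L+1$ segments lie outside $\cH_L$.

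Define $b$ on $E^L$ by $b=0$ outside $D^L$ and
\[
b(v):=a_v^{\kappa/r}\quad(v\in\cH_L),\qquad b(v):=e^{-c_1L}a_v^{\kappa/r}\quad(v\in D^L\setminus\cH_L).
\]
By \eqref{eq:mass} and the choice of $r$ and $M$,
\[
\lambda^L\sum_vb(v)\le e^{c_1L/2}\big(p(\cH_L)+e^{-c_1L}\big)\le1,\qquad\lambda^L\sum_vb(v)^r\le m(\kappa)^L=1 .
\]
So Lemma \ref{lem:count}(a) applies. Appending fewer than $L$ zeros leaves $x_w$ unchanged, and it changes $a_w$ and the mesh of the grid by bounded factors. It follows that
\begin{equation}\label{eq:rnorm}
\big[\,w\mapsto a_w^{\kappa/r}\1_{B_2}(w)\,\big]_r\le e^{9c_1\eta n+o(n)},
\end{equation}
uniformly in $B$.

Split $B_2$ into at most $(n+1)^{\#D}$ classes on which $a_w$ is constant. Let $B'$ be one of them, with $a_w=a$, and let $N(I)$ be the number of $w\in B'$ with $x_w\in I$. Then
\[
\lambda^na^\kappa\sum_IN(I)=q(B')\le e^{-\gamma n},\qquad
\lambda^na^\kappa\sum_IN(I)^r\le e^{9rc_1\eta n+o(n)},
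\]
the second bound by \eqref{eq:rnorm}. Since $\kappa=s+(1-s)r$, H\"older's inequality yields
\[
[B']_\kappa^\kappa=\lambda^na^\kappa\sum_IN(I)^\kappa\le e^{-s\gamma n+9rc_1\eta n+o(n)}=e^{-s\gamma n/2+o(n)} .
\]
Summing over the classes and using Lemma \ref{lem:norms}(a), we get $\|T_{B_2}\|_\kappa\le e^{-s\gamma n/(2\kappa)+o(n)}$. Together with the bound for $B_1$, this proves the lemma.
\end{proof}

\subsection{Overlaps have small $\Q$-probability}

This is the only place where (A3) is used. The device of adapting the weights of a self-similar measure to the typical blocks before applying Shmerkin's theorem is due to Jordan and Rapaport \cite{JR}. Here it is applied to differences of words.

\begin{lemma}\label{lem:sep}
There are $\gamma>0$ and, for all large $n$, sets $B_n\subset D^n$ with $q(B_n)\le e^{-\gamma n}$ such that
\[
J_w\cap J_{w'}=\emptyset\qquad\text{whenever }w,w'\in D^n\setminus B_n\text{ and }w_1\ne w_1'.
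\]
\end{lemma}

\begin{proof}
For $y\in E$ let $\omega(y):=\sum_{d-d'=y}\sqrt{q_dq_{d'}}$. Then $\omega(0)=1$. For $y\ne0$, the Cauchy--Schwarz inequality gives $\omega(y)^2\le q(D\cap(D+y))<1$. By \eqref{eq:alpha}, we can choose $\bar H>H(q)$ and $\zeta>0$ such that
\[
\bar H+\zeta\le\chi\qquad\text{and}\qquad e^\zeta\omega(y)\le1\quad\text{for all }y\ne0 .
\]
Put $\eps:=\zeta\rho/4$, with $\rho$ from (A3). For $v\in D^L$ define
\[
u(v):=\min\big\{q_v^{1/2},\ e^{\bar HL/2}q_v\big\}.
\]
By the law of large numbers and bounded convergence, $-L^{-1}\sum_vq_v\log u(v)$ tends to
$\max\{H(q)/2,\,H(q)-\bar H/2\}=H(q)/2$ as $L\to\infty$. Fix $L$ for which this quantity is less than $(H(q)+\eps)/2$. It suffices to treat $n=jL$. For other $n$, take all words whose prefix of length $L\lfloor n/L\rfloor$ is exceptional, and decrease $\gamma$.

Let $\|\delta\|_0$ be the number of nonzero letters of a word $\delta$. For $\delta\in E^L$ put
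\[
b(\delta):=e^{\zeta\|\delta\|_0}\sum_{v,v'\in D^L:\ v-v'=\delta}u(v)u(v').
\]
The two terms of the minimum defining $u$ give, respectively,
\[
b(\delta)\le e^{\zeta\|\delta\|_0}\prod_{i=1}^L\omega(\delta_i)\le1
\qquad\text{and}\qquad
\lambda^L\sum_\delta b(\delta)\le e^{(\zeta+\bar H-\chi)L}\le1 .
\]
Hence $[b^{\otimes j}]_\infty\le e^{o(n)}$ by Lemma \ref{lem:count}(b).

Call $w,w'\in D^n$ \emph{partners} if $w_1\ne w_1'$ and $J_w\cap J_{w'}\ne\emptyset$. Their difference $\delta=w-w'$ has $\delta_1\ne0$ and $|x_\delta|\le|J|\lambda^n$. So $x_\delta$ lies in one of boundedly many grid intervals, and $\|\delta\|_0\ge\rho n$ for large $n$ by (A3). Writing $u(w)$ for $u^{\otimes j}(w)$, we conclude that
\begin{equation}\label{eq:partners}
\sum_{w,w'\text{ partners}}u(w)u(w')\le Ce^{-\zeta\rho n}\,[b^{\otimes j}]_\infty\le e^{-4\eps n+o(n)} .
\end{equation}

Call $w\in D^n$ \emph{typical} if $q_w\le e^{-(H(q)-\eps)n}$ and $u(w)\ge e^{-(H(q)+\eps)n/2}$. By Hoeffding's inequality and the choice of $L$, the atypical words have exponentially small $q$-mass. If $w$ and $w'$ are typical, then $q_w\le e^{2\eps n}u(w)u(w')$. By \eqref{eq:partners}, the typical words with a typical partner therefore have $q$-mass at most $e^{-2\eps n+o(n)}$. Let $B_n$ consist of these words and the atypical ones.
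\end{proof}

\subsection{The joint tail estimate}

\begin{proposition}\label{prop:joint}
There is $\eps>0$ such that, for all $d\ne d'$ and $t\ge1$,
\[
|\{\min(f_d,f_{d'})>t\}|\le Ct^{-\kappa-\eps}.
\]
\end{proposition}

\begin{proof}
Let $n$ be large, let $B_n$ be as in Lemma \ref{lem:sep}, and put $t:=\lambda^{-4n}$. We have $f_d=\sum_{w\in D^n:\,w_1=d}T_wf$. Therefore $f_d\le T_{B_n}f$ outside the union of the intervals $J_w$ with $w\notin B_n$ and $w_1=d$. These unions are disjoint for different $d$, whence
\[
\min(f_d,f_{d'})\le T_{B_n}f\quad\text{a.e.}
\]

The right-hand side is the density of $X$ on $\{(\xi_1,\dots,\xi_n)\in B_n\}$. We split this event according to the last regeneration epoch. Fix $A\ge1$ with $c_1A\ge4\kappa\chi$. For $j\ge n$, let $B_{n,j}$ be the set of words in $\cU_j$ whose first $n$ letters form a word of $B_n$. By Lemma \ref{lem:expansion}, $T_{B_n}f\le F_1+F_2+F_3$, where
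\[
F_1:=\sum_{j<n}T_{\cU_j}g,\qquad F_2:=\sum_{n\le j\le An}T_{B_{n,j}}g,\qquad F_3:=\sum_{j>An}T_{\cU_j}g .
\]
Each term is estimated in a different norm.

Since $\|T_D\|_{2\kappa}\le\sum_da_d=\lambda^{-1}$ and $g\in L^{2\kappa}$, we have
\[
\|F_1\|_{2\kappa}\le C\lambda^{-n}=Ct^{1/4}.
\]
For $n\le j\le An$ we have $q(B_{n,j})\le e^{-\gamma n}\le e^{-\gamma j/A}$. Lemma \ref{lem:rare}, applied with $\gamma/A$, gives $\gamma'>0$ such that
\[
\|F_2\|_\kappa\le\sum_{j\ge n}e^{-\gamma'j}\|g\|_\kappa\le Ct^{-\gamma'/(4\chi)}.
\]
Finally, \eqref{eq:mass} gives $\|F_3\|_1\le Ce^{-c_1An}\le Ct^{-\kappa}$.

By Markov's inequality,
\[
|\{\min(f_d,f_{d'})>3t\}|\le C\big(t^{-3\kappa/2}+t^{-\kappa-\kappa\gamma'/(4\chi)}+t^{-\kappa-1}\big).
\]
This proves the assertion along a geometric sequence of levels. It extends to all levels by monotonicity.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: The renewal equation}\label{sec:renewal}

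Put $G(t):=|\{f>t\}|$. We work with the integrated tail
\[
\bar G(t):=\int_t^\infty G(y)\,dy=\int(f-t)^+\,dx ,
\]
because the perturbation term in its renewal equation is nonnegative. The function $\bar G$ is continuous and decreases from $1$ to $0$. Since $\int(f_d-t)^+dx=p_d\,\bar G(t/a_d)$, we have
\[
\bar G(t)=\sum_dp_d\,\bar G(t/a_d)+Z(t),\qquad Z(t):=\int\Big((f-t)^+-\sum_d(f_d-t)^+\Big)\,dx .
\]
Define $V(s):=e^{(\kappa-1)s}\bar G(e^s)$ and $z(s):=e^{(\kappa-1)s}Z(e^s)$. As $q_d=p_da_d^{\kappa-1}$, the equation becomes
\begin{equation}\label{eq:renewal}
V(s)=\sum_dq_d\,V(s-\log a_d)+z(s),\qquad s\in\R .
\end{equation}

\begin{lemma}\label{lem:z}
The function $z$ is continuous, and $0\le z(s)\le Ce^{-\eps|s|}$ for some $\eps>0$. In particular, $z$ is directly Riemann integrable. Moreover,
\[
\int_\R z(s)\,ds=\frac1{\kappa(\kappa-1)}\int\Big(f^\kappa-\sum_df_d^\kappa\Big)\,dx .
\]
\end{lemma}

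\begin{proof}
Continuity is inherited from $\bar G$. Let $Y:=f-\max_df_d$. The function $x\mapsto(x-t)^+$ is superadditive on $[0,\infty)$ and has Lipschitz constant $1$, so
\[
0\le(f-t)^+-\sum_d(f_d-t)^+\le Y\,\1_{\{f>t\}} .
\]
Thus $0\le Z\le1$, which gives the bound for $s\le0$.

Since $Y\le\sum_{d\ne d'}\min(f_d,f_{d'})$, Proposition \ref{prop:joint} shows that $Y\in L^{r_1}$ for some $r_1>\kappa$. For $1\le r<\kappa$, H\"older's inequality and Lemma \ref{lem:expansion} give
\[
Z(t)\le\|Y\|_{r_1}\,G(t)^{1-1/r_1}\le Ct^{-r(1-1/r_1)} .
\]
If $r$ is close to $\kappa$, then $r(1-1/r_1)>\kappa-1$. This gives the bound for $s\ge0$. The integral formula follows from Tonelli's theorem and
$\int_0^\infty t^{\kappa-2}(x-t)^+dt=x^\kappa/(\kappa(\kappa-1))$.
\end{proof}

Let $S_0:=0$ and $S_n:=\sum_{j\le n}\log a_{\xi_j}$. This random walk has drift $\chi-H(p)<0$ under $\Prob$ and drift $\alpha>0$ under $\Q$.

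\begin{lemma}\label{lem:solution}
For all $s\in\R$ we have $V(s)=\sum_{n\ge0}\E_\Q\,z(s-S_n)$. Furthermore, $\int z(s)\,ds>0$.
\end{lemma}

\begin{proof}
Iterating \eqref{eq:renewal} $n$ times leaves the remainder $\E_\Q V(s-S_n)$. On the first $n$ digits, $d\Q/d\Prob=e^{(\kappa-1)S_n}$, and so
\[
\E_\Q V(s-S_n)=e^{(\kappa-1)s}\,\E_\Prob\,\bar G(e^{s-S_n}).
\]
This tends to $0$ by bounded convergence, because $S_n\to-\infty$ $\Prob$-almost surely. Since $V$ does not vanish identically, neither does the continuous nonnegative function $z$.
\end{proof}

The two lemmas show that the constant $K$ in \eqref{eq:limit} is finite and positive. We now apply the key renewal theorem for random walks on the line with positive drift \cite[Section XI.9]{Fel}. To return from $\bar G$ to $G$, we use the inequalities
\begin{equation}\label{eq:monotone}
(c-1)\,t\,G(ct)\le\bar G(t)-\bar G(ct)\le(c-1)\,t\,G(t)\qquad(c>1).
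\end{equation}

In the nonarithmetic case, $V(s)\to\alpha^{-1}\int z=K/(\kappa-1)$ as $s\to\infty$. That is, $\bar G(t)\sim Kt^{1-\kappa}/(\kappa-1)$. Inserting this in \eqref{eq:monotone} and letting $c\downarrow1$ proves \eqref{eq:limit}, and hence \eqref{eq:order}.

In the arithmetic case, let $\Delta\Z$ be the group generated by the numbers $\log a_d$. For each $s$,
\begin{equation}\label{eq:periodic}
\lim_{j\to\infty}V(s+j\Delta)=\Pi(s):=\frac\Delta\alpha\sum_{i\in\Z}z(s+i\Delta)<\infty ,
\end{equation}
and $\Pi(s)>0$ for some $s$. As $\bar G$ is monotone, $t^{\kappa-1}\bar G(t)$ stays between two positive constants for $t\ge1$. Taking $c=2$ in the first inequality of \eqref{eq:monotone}, and a large $c$ in the second, proves \eqref{eq:order} in this case too.

\begin{remark}\label{rem:arith}
By \eqref{eq:periodic}, the convex functions $t\mapsto e^{(\kappa-1)j\Delta}\bar G(te^{j\Delta})$ converge pointwise as $j\to\infty$. Their one-sided derivatives converge wherever the limit is differentiable. So in the arithmetic case, $(te^{j\Delta})^\kappa G(te^{j\Delta})$ converges for all but countably many $t>0$, and the limit is multiplicatively periodic in $t$.
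\end{remark}

\section{Proof of Theorem \ref{thm:main}: The location of the large values}\label{sec:location}

Assume that the weights are nonarithmetic. Let $\Lambda_t$ be $t^\kappa$ times Lebesgue measure restricted to $\{f>t\}$. It is carried by $J$, and its total mass tends to $K$.

The sets $\{f_d>t\}$ are contained in $\{f>t\}$. By Proposition \ref{prop:joint}, their pairwise intersections have measure $o(t^{-\kappa})$. By \eqref{eq:limit},
\[
\sum_d|\{f_d>t\}|=\lambda\sum_dG(t/a_d)=G(t)+o(t^{-\kappa}).
\]
These three facts imply $\|\1_{\{f>t\}}-\sum_d\1_{\{f_d>t\}}\|_1=o(t^{-\kappa})$. Since $\{f_d>t\}=\varphi_d(\{f>t/a_d\})$, this means that $\Lambda_t-\sum_dq_d\,\Lambda_{t/a_d}\circ\varphi_d^{-1}$ tends to $0$ in total variation. By iteration, for each fixed $n$,
\[
\int\Phi\,d\Lambda_t=\sum_{w\in D^n}q_w\int\Phi\circ\varphi_w\,d\Lambda_{t/a_w}+o(1)\qquad(t\to\infty).
\]
On the other hand, $\int\Phi\,d\nu=\sum_{w\in D^n}q_w\int\Phi\circ\varphi_w\,d\nu$. Consequently,
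\[
\limsup_{t\to\infty}\Big|\int\Phi\,d\Lambda_t-K\int\Phi\,d\nu\Big|\le K\max_{w\in D^n}\ \sup_{x,y\in J_w}|\Phi(x)-\Phi(y)| .
\]
Letting $n\to\infty$ proves \eqref{eq:location}.

\section{Proof of Theorem \ref{thm:main}: The exceptional set has dimension zero}\label{sec:exceptional}

For (A2) the assertion is contained in \cite{Hoc}. The following standard lemma handles (A2) and (A3) together.

\begin{lemma}\label{lem:cover}
Let $F\subset\R$ be finite and $0<\lambda_2<1$. There are $N\ge1$ and $c_*>0$ with the following property. For every polynomial $P$ with coefficients in $F$ and $P(0)\ne0$, and every $0<\delta<c_*$, the set $\{x\in[0,\lambda_2]:|P(x)|\le\delta\}$ is covered by $N$ intervals of length $2(\delta/c_*)^{1/N}$.
\end{lemma}

\begin{proof}
Fix $\lambda_2<\lambda_3<\lambda_4<1$. These polynomials are uniformly bounded on the complex disc of radius $\lambda_4$, and $|P(0)|$ is bounded below. By Jensen's formula, the number of zeros $z_i$ of $P$ with $|z_i|\le\lambda_3$, counted with multiplicity, is at most some $N$.

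Let $P_1:=P/\prod_i(\,\cdot-z_i)$. By the maximum principle, $|P_1|\le C$ on the disc of radius $\lambda_4$. Also $|P_1(0)|\ge|P(0)|$, and $P_1$ has no zeros in the disc of radius $\lambda_3$. Harnack's inequality for $\log(C/|P_1|)$ gives $|P_1|\ge c_*$ on $[0,\lambda_2]$. Thus $|P(x)|\ge c_*\prod_i|x-z_i|$ on this interval, and the claim follows.
\end{proof}

It suffices to consider $\lambda$ in an interval $[\lambda_1,\lambda_2]\subset(0,1)$. Apply the lemma with $F=E-E\supset E$.

\emph{Condition (A2).} Suppose it fails at $\lambda$, and let $0<c<\lambda_1$. After division by a power of $\lambda$, there is for every large $n$ a polynomial of degree less than $n$ with coefficients in $F$, $P(0)\ne0$ and $|P(\lambda)|\le(c/\lambda_1)^n$. There are at most $(\#F)^n$ such polynomials. The set of these $\lambda$ therefore has dimension at most $N\log(\#F)/\log(\lambda_1/c)$, which tends to $0$ with $c$.

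\emph{Condition (A3).} Suppose it fails at $\lambda$, and let $0<\rho<1$. For infinitely many $n$ we then have $|P(\lambda)|\le\lambda_2^{n/2}$ for a polynomial of degree less than $n$ with coefficients in $E$, $P(0)\ne0$ and fewer than $\rho n$ nonzero coefficients. There are at most $(e\,\#E/\rho)^{\rho n}$ such polynomials. The set of these $\lambda$ has dimension at most $2N\rho\log(e\,\#E/\rho)/\log(1/\lambda_2)$, which tends to $0$ with $\rho$.

\emph{Condition (A4).} By the Erd\H{o}s--Kahane theorem (\cite{Erd,Kah}; see \cite[Proposition 2.3]{Shm14} for unequal weights), the Bernoulli convolution with weights $1/3$ and $2/3$ has power Fourier decay for all ratios outside a set $\cE_0$ of dimension zero.

This implies the same decay for all digit sets and weights. Indeed, let $\widehat p$ be the characteristic function of $\xi_1$, and let $\widehat p_0$ be that of a digit from $\{0,1\}$ with weights $1/3$ and $2/3$. For distinct $d,d'\in D$,
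\[
|\widehat p(y)|^2\le e^{-2p_dp_{d'}(1-\cos((d-d')y))},\qquad
|\widehat p_0(y)|^2=1-\tfrac49(1-\cos y)\ge e^{-2(1-\cos y)} .
\]
So $|\widehat p(y)|\le|\widehat p_0((d-d')y)|^{p_dp_{d'}}$, and this inequality passes to the infinite products. Hence (A4) holds, for all $D$ and $p$, unless $\lambda^k\in\cE_0$ for some $k$. These $\lambda$ form a set of dimension zero.

The union of the three exceptional sets is the required set $\cE(D)$. This completes the proof of Theorem \ref{thm:main}. \qed

\medskip
Finally, we show that (A3) cannot be omitted. The example uses parameters very close to exact overlaps, as does Orponen's construction \cite{Orp} of self-similar sets with zero packing measure.

\begin{proposition}\label{prop:sharp}
Let $\lambda\in(1/3,1)\setminus\cE(\{0,1\})$, and let $p$ be a vector of three weights satisfying \eqref{A1}. For a residual set of $u\in(0,1/2)$, the digit set $\{0,1,u\}$ satisfies {\rm(A2)} and {\rm(A4)}, and its density lies in $L^r$ for all $1\le r<\kappa$, but
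\[
\limsup_{t\to\infty}t^\kappa|\{f>t\}|=\infty .
\]
\end{proposition}

\begin{proof}
As just shown, (A4) holds for every $u$. Every polynomial with coefficients in $E-E$ has the form $P_1+uP_2$, where $P_1$ and $P_2$ have coefficients in $\{0,\pm1,\pm2\}$. Let $c$, and infinitely many $n$, be given by (A2) for the digit set $\{0,1\}$. For these $n$, let $O_n$ be the set of $u$ such that
\[
|P_1(\lambda)+uP_2(\lambda)|>(c/50)^n
\]
for all such pairs $(P_1,P_2)\ne(0,0)$ of degree less than $n$. The set $O_n$ is open, and its complement has measure at most $2\cdot25^n\cdot50^{-n}$. So the points lying in infinitely many $O_n$ form a residual set. On this set (A2) holds, and Lemma \ref{lem:expansion} gives the asserted integrability.

Write $\mu^{(u)}$ for the self-similar measure with digits $\{0,1,u\}$, and put
\[
W(u):=\sup_O\frac{\mu^{(u)}(O)}{|O|^{1-1/\kappa}},
\]
where $O$ runs over the nonempty bounded open sets. Then $W(u)<\infty$ if and only if $\mu^{(u)}$ has a density in weak $L^\kappa$. Since $u\mapsto\mu^{(u)}$ is weakly continuous, $W$ is lower semicontinuous. Hence $\{W=\infty\}$ is a $G_\delta$ set, and it remains to show that it is dense.

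As $\lambda>1/3$, the finite sums $\sum_{j\ge1}e_j\lambda^j$ with $e_j\in\{0,\pm1\}$ are dense in $(0,1/2)$. If $u$ is such a sum, there are words $w$ and $w'$ of a common length $n$, starting with $u$ and with $0$, such that $\varphi_w=\varphi_{w'}$. Combine their terms in $f=T_{D^n}f$. Any density $f\in L^r$, $r>1$, then satisfies
\[
\int f^r\,dx\ge\Big(m(r)^n+\lambda^n\big((a_w+a_{w'})^r-a_w^r-a_{w'}^r\big)\Big)\int f^r\,dx .
\]
The factor on the right exceeds $1$ at $r=\kappa$, and hence also at some $r<\kappa$. So $\mu^{(u)}$ has no density in this $L^r$, and $W(u)=\infty$.
\end{proof}

\end{document}
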